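\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{quest}{Question}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{Linear Volume Growth and Urysohn Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a complete metric on $\mathbb{R}^3$ with positive Ricci curvature, uniformly linear volume growth, and infinite Urysohn $1$-width. This settles the last open case of the question, recorded by Zhu, of whether volume growth of order $k$ forces finite $k$-width under nonnegative Ricci curvature. We also determine exactly how much negative sectional curvature such an example needs. If the sectional curvature at distance $r$ from a point is at least $-\lambda(r)$, with $\lambda$ positive and nonincreasing, then in each dimension $n\geq 3$ examples exist if and only if $\int_0^\infty r\lambda(r)\,dr$ diverges. The proof of the width bound in the convergent case rests on the fact that spaces whose balls have small volume have small width.
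\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
All manifolds in this paper are connected and have no boundary. There are two common ways to say that a complete Riemannian manifold $M^n$ has at most $k$ dimensions at large scales. The first is topological. The \emph{Urysohn $k$-width} $\UW_k(X)$ of a metric space $X$ is the infimum of those $w$ for which some continuous map from $X$ to a simplicial complex of dimension at most $k$ has all fibers of diameter at most $w$, and we can ask that $\UW_k(M)$ be finite. The second uses volume. Writing
$$
V_M(R)=\sup_{x\in M}\Vol B(x,R),
$$
we can ask that $V_M(R)\leq CR^k$ for some constant $C$ and all $R\geq 1$.

Both notions appear, with $k=n-2$, in Gromov's conjectures on uniformly positive scalar curvature \cite{gromov1986}. For closed manifolds of nonnegative sectional curvature, Perelman \cite{perelman1995} proved that the volume is comparable to the product of the widths. It is natural to ask how much of this relationship survives when only the Ricci curvature is nonnegative. The following question was studied by Zhu, who credits it to Sun and Wei.

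\begin{quest}[Zhu 2026, {\cite[Question 1.3(b)]{zhu2026}}]\label{question}
Let $M$ be a complete $n$-manifold with $\Ric\geq 0$, and let $1\leq k\leq n-1$. If $V_M(R)\leq CR^k$ for all $R\geq 1$, must $\UW_k(M)$ be finite?
\end{quest}

When $k=n-1$ the answer is yes, with no curvature assumption. This follows from the next theorem, which was proven for Riemannian manifolds by Guth \cite{guth2017}. We state the version for metric spaces, for which a shorter proof was given by Papasoglu \cite{papasoglu2020}. Here $\mathcal H^n$ is Hausdorff measure, normalized to agree with Riemannian volume.

\begin{thm}[Liokumovich--Lishak--Nabutovsky--Rotman 2022, \cite{llnr2022}]\label{width-volume}
For each $n$ there is $\varepsilon_n>0$ with the following property. If $X$ is a compact metric space, $\rho>0$, and $\mathcal H^n(B(x,\rho))\leq\varepsilon_n\rho^n$ for all $x\in X$, then $\UW_{n-1}(X)\leq\rho$.
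\end{thm}

The answer is also yes for every $k$ if the sectional curvature is nonnegative, or if the volumes of unit balls are bounded away from zero \cite[Remark 1.5 and Corollary 1.14]{zhu2026}.

In the other direction, Sormani \cite[Example 26]{sormani1998} constructed a $4$-dimensional example with $\Ric\geq0$ and linear volume growth whose cross-sections have unbounded diameter. These cross-sections are Berger spheres, in which the Hopf circles shrink while the base grows. Zhu observed that this example and its products with flat factors answer Question \ref{question} negatively whenever $n\geq4$ and $k\leq n-2$. This leaves one pair, $n=3$ and $k=1$, which is stated as open in \cite[Remark 1.11]{zhu2026}. In that case the converse implication is known: finite $1$-width forces linear volume growth \cite[Theorem 1.8]{zhu2026}.

\subsection{Main Result}
We show that the answer in the remaining case is no.

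\begin{thm}\label{three-thm}
There is a complete smooth Riemannian manifold $M$ diffeomorphic to $\mathbb{R}^3$ such that $\Ric>0$, $V_M(R)\leq 32\pi R$ for all $R>0$, and $\UW_1(M)=\infty$.
\end{thm}

Together with the results above, this means that Question \ref{question} has a positive answer for the pair $(n,k)$ if and only if $k=n-1$.

Any such example must have some negative sectional curvature, and our main theorem says precisely how much. Fix a nonincreasing function $\lambda:[0,\infty)\to(0,\infty)$. We consider two conditions on a complete manifold $M$, a \emph{linear growth} condition and a \emph{sectional curvature} condition:
\begin{itemize}
\item[(LG)] There is a constant $C$ such that $V_M(R)\leq CR$ for all $R\geq1$.
\item[(SC)] There is a point $o\in M$ such that, for every $x\in M$, all sectional curvatures at $x$ are at least $-\lambda(d(o,x))$.
\end{itemize}

\begin{thm}[Main Theorem]\label{main-thm}
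Let $n\geq3$, and let $\lambda:[0,\infty)\to(0,\infty)$ be nonincreasing.
\begin{enumerate}[label=(\alph*)]
\item If $\int_0^\infty r\lambda(r)\,dr=\infty$, then there is a complete $n$-manifold $M$ with $\Ric\geq0$ which satisfies (LG) and (SC), and has $\UW_1(M)=\infty$. When $n=3$, it can be chosen to have all the properties in Theorem \ref{three-thm}.
\item If $\int_0^\infty r\lambda(r)\,dr<\infty$, then every complete $n$-manifold $M$ with $\Ric\geq0$ which satisfies (LG) and (SC) has $\UW_1(M)<\infty$.
\end{enumerate}
\end{thm}

For instance, a lower curvature bound of order $-1/(r^2\log r)$ allows infinite width, while one of order $-1/(r^2\log^{1+\varepsilon}r)$ does not. Condition (SC) with a convergent integral is Abresch's notion of asymptotically nonnegative curvature \cite{abresch1985}. We say nothing here about the converse of Question \ref{question}, which is part (a) of \cite[Question 1.3]{zhu2026}.

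The paper has four further sections. In Section \ref{sphere-sec}, we recall a lower bound for width and describe a family of positively curved $2$-spheres which become long while keeping the same area form. In Section \ref{example-sec}, we use these spheres as the cross-sections of a metric on $\mathbb{R}^3$, proving Theorems \ref{three-thm} and \ref{main-thm}(a). The technique of moving slowly through cross-sections with a fixed volume form comes from Perelman \cite{perelman1997} and Colding--Naber \cite{coldingnaber2013}. In Section \ref{ball-sec}, we assume that the integral converges, and use Theorem \ref{width-volume} to find a ball of definite volume near every cross-section. In Section \ref{level-sec}, we show that one such ball is enough to bound the diameter of the cross-section, which proves Theorem \ref{main-thm}(b).

\section{Stretching Spheres}\label{sphere-sec}

\subsection{Cubes and Width}
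Both halves of the main theorem use the following standard consequence of Lebesgue's covering theorem; compare \cite[Lemma 2.1]{zhu2026}.

\begin{lem}\label{cube-lem}
Let $X$ be a metric space, and let $q:[0,1]^j\to X$ be continuous. If the images of any two opposite faces are at distance at least $D$, then $\UW_{j-1}(X)\geq D$.
\end{lem}

\begin{proof}
Suppose $F$ maps $X$ to a complex of dimension at most $j-1$ with fibers of diameter less than $D$. Then opposite faces have disjoint compact images under $F\circ q$. The image of $F\circ q$ is compact and has dimension at most $j-1$, so it has a finite open cover of multiplicity at most $j$ in which no member meets the images of two opposite faces. The pullback of this cover to the cube contradicts Lebesgue's covering theorem.
\end{proof}

\subsection{The Cross-Sections}
Let $x\in[-1,1]$ be the height function on the unit sphere $S^2$, and let $\theta$ be the longitude. For $s>0$ define
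$$
u_s(x)=\frac{2(\cosh s-\cosh sx)}{s\sinh s},
$$
and set $u_0(x)=1-x^2$. This function is smooth in $(s,x)$, including at $s=0$. It is positive for $|x|<1$, and it satisfies $u_s(\pm1)=0$ and $u_s'(\pm1)=\mp2$. Consider the metrics
$$
g_s=\frac{dx^2}{u_s(x)}+u_s(x)\,d\theta^2 .
$$

\begin{lem}\label{sphere-lem}
The $g_s$, for $s\geq0$, form a smooth family of smooth metrics on $S^2$ such that:
\begin{enumerate}[label=(\alph*)]
\item $g_0$ is the unit round metric, and every $g_s$ has the same area form as $g_0$;
\item the Gauss curvature $K_s$ of $g_s$ is positive;
\item $|dx|_{g_s}^2\leq 2/s$ for $s>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the boundary values above, $w=u_s/(1-x^2)$ is a smooth positive function of $(s,x)$ which equals $1$ at $x=\pm1$. Hence $w=1+(1-x^2)z$ for a smooth function $z$, and
$$
g_s=w\,g_0-\frac{(w+1)z}{w}\,dx^2 .
$$
This expression is smooth on all of $S^2$, and it equals $g_0$ at the poles. The area form is $dx\wedge d\theta$, which gives (a). The curvature is $K_s=-u_s''/2=s\cosh(sx)/\sinh s$, understood as $1$ when $s=0$, which gives (b). Finally,
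$$
|dx|^2_{g_s}=u_s\leq\frac{2(\cosh s-1)}{s\sinh s}\leq\frac2s . \qedhere
$$
\end{proof}

Let $B=B_s=\frac12g_s^{-1}\partial_sg_s$. This is a $g_s$-self-adjoint endomorphism of $TS^2$, and $\tr B=0$ because the area form does not change. By compactness, for each integer $k\geq1$ there is a constant $C_k\geq1$ such that for all $s\in[0,k]$,
\begin{equation}\label{Ck}
K_s\geq\frac1{C_k},\qquad |B|,\ |B|^2,\ |\partial_sB+B^2|,\ |\Div B|\leq C_k .
\end{equation}
Here the divergence and the (Hilbert--Schmidt) norms are taken with respect to $g_s$.

\section{Constructing the Example}\label{example-sec}

Throughout this section, we assume $\int_0^\infty r\lambda(r)\,dr=\infty$. In polar coordinates on $\mathbb{R}^3$, our metric will have the form
\begin{equation}\label{metric}
G=dt^2+f(t)^2g_{s(t)},
\end{equation}
where $f$ is bounded and concave, and $s(t)$ tends to infinity.

Let us explain what is required of the speed $p=s'$. Since $B$ is trace-free, the deformation lowers the radial Ricci curvature only by an amount of order $p^2$. A bounded concave $f$ can compensate for this if $\int tp^2\,dt$ is finite, and that does not prevent $\int p\,dt$ from being infinite. The individual sectional curvatures change by amounts of order $|p'|+p/t$, and the divergence of $\int r\lambda\,dr$ is what lets us keep these below $\lambda$.

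\subsection{Choosing the Speed}

\begin{lem}\label{speed-lem}
There are numbers $2\leq T_1<T_2<\cdots$ tending to infinity and a smooth nondecreasing function $s:[0,\infty)\to[0,\infty)$ such that $s=0$ on $[0,T_1]$, $s(T_k)=k-1$, and $p=s'$ vanishes near each $T_k$. Moreover, for every $k\geq1$:
\begin{enumerate}[label=(\alph*)]
\item $T_k^2\geq 8C_k$;
\item for $t\in[T_k,T_{k+1}]$,
$$
C_k\left(|p'(t)|+\frac{2p(t)}{t}\right)\leq\min\left\{\lambda(t),\frac1{16C_k}\right\};
$$
\item $100\,C_k^3\int_{T_k}^{T_{k+1}}t\,p(t)^2\,dt\leq2^{-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth function $\beta\geq0$ with compact support in $(1,2)$ and integral $1$, and let $c=\sup|\beta'|+2\sup\beta$. Put
$$
a_j=\min\{1,\,4^j\lambda(2^{j+1})\}.
$$
Since $\lambda$ is nonincreasing, the integral of $r\lambda(r)$ over $[2^{j+1},2^{j+2}]$ is at most $6\cdot4^j\lambda(2^{j+1})$. Thus $\sum4^j\lambda(2^{j+1})$ diverges, and so does $\sum a_j$. We can therefore choose integers $1\leq j_1<j_2<\cdots$ such that
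$$
4^{j_k}\geq8C_k\qquad\text{and}\qquad A_k:=\sum_{j_k\leq j<j_{k+1}}a_j\geq100\,c\,2^kC_k^3 .
$$
Let $T_k=2^{j_k}$, so that (a) holds. For $j_k\leq j<j_{k+1}$, let $\delta_j=a_j/A_k$ and define
$$
p(t)=\delta_j2^{-j}\beta(2^{-j}t),\qquad t\in[2^j,2^{j+1}].
$$
Set $p=0$ on $[0,T_1]$ and $s(t)=\int_0^tp$. The integral of $p$ over $[T_k,T_{k+1}]$ is the sum of the corresponding $\delta_j$, which is $1$.

For $t\in[2^j,2^{j+1}]\subset[T_k,T_{k+1}]$ we have
$$
|p'|+\frac{2p}{t}\leq c\,\delta_j4^{-j}\leq\frac{c}{A_k}\min\{1,\lambda(t)\},
$$
and (b) follows from the lower bound on $A_k$. Finally, since $\delta_j\leq1/A_k$,
$$
\int_{T_k}^{T_{k+1}}tp^2\,dt=\sum_{j_k\leq j<j_{k+1}}\delta_j^2\int_1^2\tau\beta(\tau)^2\,d\tau\leq\frac{c}{A_k},
$$
which gives (c).
\end{proof}

We now choose $f$. Let $h=0$ on $[0,T_1]$ and $h=100\,C_k^3p^2$ on $[T_k,T_{k+1}]$. Then $h$ is smooth, and $\int_0^\infty th\,dt\leq1$ by Lemma \ref{speed-lem}(c). Since $h$ vanishes on $[0,2]$, the number $a=\int_0^\infty h\,dt$ is at most $\frac12$. Define
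$$
f(t)=\frac1{1+a}\left(\tanh t+\int_0^\infty\min\{t,\tau\}\,h(\tau)\,d\tau\right).
$$
Then $f(0)=0$, $f'(0)=1$, and $(1+a)f''=(\tanh)''-h$. In particular $f$ is increasing and strictly concave, and for $t>0$ we have
\begin{equation}\label{f-bounds}
f\leq2,\qquad 0<f'<1,\qquad \frac{f'}{f}\leq\frac1t,\qquad -\frac{f''}{f}>\frac h3 .
\end{equation}
Also, $f\geq\frac23\tanh2>\frac12$ for $t\geq2$.

On $[0,2]$ we have $s=0$ and $f(t)=(\tanh t+at)/(1+a)$, which is an odd function with derivative $1$ at the origin. Hence (\ref{metric}) defines a smooth metric on $\mathbb{R}^3$. The coordinate $t$ is the distance to the origin $o$, so the metric is complete. For the rest of this section, $M=(\mathbb{R}^3,G)$.

\subsection{Curvature}

\begin{prop}\label{curv-prop}
The manifold $M$ has positive Ricci curvature, and its sectional curvatures at distance $t$ from $o$ are at least $-\lambda(t)$.
\end{prop}

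\begin{proof}
For $t\leq T_1$ the metric is rotationally symmetric, and its sectional curvatures lie between $-f''/f$ and $(1-f'^2)/f^2$. Both are positive, and both tend to $2/(1+a)$ at the origin. So we may assume $t\in[T_k,T_{k+1}]$ for some $k$. Then $s(t)\leq k$, and (\ref{Ck}) applies.

Let $N=\partial_t$, and let $X,Y$ be any $G$-orthonormal basis of the tangent plane to the level set of $t$. The shape operator of this level set is
$$
S=\frac{f'}{f}I+pB .
$$
The Riccati equation gives
\begin{equation}\label{riccati}
R(\cdot,N)N=-\partial_tS-S^2=-\frac{f''}{f}I-\left(p'+\frac{2f'}{f}p\right)B-p^2(\partial_sB+B^2).
\end{equation}
Put $E=C_k(|p'|+2p/t)$. By (\ref{f-bounds}) we have $-f''/f>33\,C_k^3p^2$, and so
\begin{equation}\label{radial}
\sec(N,X),\ \sec(N,Y)>32\,C_k^3p^2-E .
\end{equation}
Since $\tr B=\tr\partial_sB=0$, taking the trace of (\ref{riccati}) gives
\begin{equation}\label{ricNN}
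\Ric(N,N)=-\frac{2f''}{f}-p^2|B|^2>65\,C_k^3p^2 .
\end{equation}

Next, $B$ is self-adjoint and trace-free, so $\det S=(f'/f)^2+p^2\det B\leq(f'/f)^2$. By (\ref{f-bounds}) and Lemma \ref{speed-lem}(a), we have $f'^2\leq4/t^2\leq1/(2C_k)$. The Gauss equation therefore gives
\begin{equation}\label{tangential}
\sec(X,Y)=\frac{K_s}{f^2}-\det S\geq\frac{K_s-f'^2}{f^2}\geq\frac1{8C_k}.
\end{equation}
Finally, $\tr S$ is constant on the level set, and $f^2g_s$ has the same Levi-Civita connection there as $g_s$. Since $|X|_{g_s}=1/f\leq2$, the Codazzi equation gives
\begin{equation}\label{mixed}
|\Ric(N,X)|=p\,|(\Div B)(X)|\leq2C_kp .
\end{equation}

We check the Ricci curvature first. By (\ref{radial}), (\ref{tangential}) and Lemma \ref{speed-lem}(b),
$$
\Ric(X,X)=\sec(X,Y)+\sec(N,X)\geq\frac1{8C_k}-E\geq\frac1{16C_k}.
$$
Combining this with (\ref{ricNN}) and (\ref{mixed}), we get
$$
\Ric(N,N)\Ric(X,X)>\frac{65}{16}C_k^2p^2\geq\Ric(N,X)^2 .
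$$
Thus $\Ric$ is positive definite on the span of $N$ and $X$. Since $X$ was arbitrary, $\Ric>0$.

Now take any tangent $2$-plane $\Pi$, and choose $X$ so that a unit normal of $\Pi$ is $\nu=\cos\alpha\,N+\sin\alpha\,X$. In dimension three, $\sec(\Pi)$ is half the scalar curvature minus $\Ric(\nu,\nu)$. Hence
\begin{align*}
\sec(\Pi)&=\cos^2\alpha\,\sec(X,Y)+\sin^2\alpha\,\sec(N,Y)-2\sin\alpha\cos\alpha\,\Ric(N,X)\\
&\geq\frac{\cos^2\alpha}{8C_k}+32\,C_k^3p^2\sin^2\alpha-4C_kp\,|\sin\alpha\cos\alpha|-E\\
&=\frac1{8C_k}\left(|\cos\alpha|-16\,C_k^2p\,|\sin\alpha|\right)^2-E .
\end{align*}
By Lemma \ref{speed-lem}(b), this is at least $-\lambda(t)$.
\end{proof}

\subsection{Volume and Width}

\begin{prop}\label{width-prop}
We have $V_M(R)\leq32\pi R$ for all $R>0$, and $\UW_1(M)=\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{sphere-lem}(a), each level set of $t$ has area $4\pi f^2\leq16\pi$. On a ball of radius $R$, the function $t$ takes values in an interval of length $2R$. This proves the volume bound.

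For the width, fix $k\geq1$ and let $D=\sqrt{k/2}$. On the region $W=\{t\geq T_{k+1}\}$ we have $s\geq k$ and $f\geq\frac12$, so Lemma \ref{sphere-lem}(c) gives $|dx|_G^2\leq8/k$. Consider the topological square
$$
\{\,T_{k+1}+D\leq t\leq T_{k+1}+2D,\ \ -1\leq x\leq1,\ \ \theta=0\,\}\subset M .
$$
The two sides on which $t$ is constant are at distance at least $D$. A path between the sides $x=-1$ and $x=1$ which stays in $W$ has length at least $2/\sqrt{8/k}=D$, and one which leaves $W$ has length at least $2D$. By Lemma \ref{cube-lem}, $\UW_1(M)\geq\sqrt{k/2}$. Since $k$ was arbitrary, the width is infinite.
\end{proof}

\begin{proof}[Proof of Theorems \ref{three-thm} and \ref{main-thm}(a)]
Propositions \ref{curv-prop} and \ref{width-prop} prove Theorem \ref{main-thm}(a) for $n=3$, and taking $\lambda\equiv1$ gives Theorem \ref{three-thm}.

For $n>3$, carry out the construction with the function $r\mapsto\lambda(r+1)$, for which the integral still diverges. Then take the product with a flat $(n-3)$-torus of diameter at most $1$. The product has $\Ric\geq0$ and satisfies (LG). A point with radial coordinate $t$ is at distance at most $t+1$ from a base point lying over $o$, and its sectional curvatures are at least $-\lambda(t+1)$, so (SC) holds. The product contains a distance-preserving copy of the first factor, so its $1$-width is infinite.
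\end{proof}

\section{Finding Noncollapsed Balls}\label{ball-sec}

We now turn to Theorem \ref{main-thm}(b). In this section, $M$ is a complete noncompact $n$-manifold with $\Ric\geq0$ which satisfies (LG) and (SC) and contains no line. We assume $\int_0^\infty r\lambda(r)\,dr<\infty$, and we write $g$ for the metric and $r(x)=d(o,x)$. Put
$$
\Lambda(t)=\int_t^\infty\lambda(\tau)\,d\tau .
$$
This function is positive, continuous and decreasing, and its integral equals $\int_0^\infty r\lambda(r)\,dr$. Hence
\begin{equation}\label{Lambda}
\int_0^\infty\Lambda(t)\,dt<\infty\qquad\text{and}\qquad\lim_{t\to\infty}t\Lambda(t)=0 .
\end{equation}

In the example above, the cross-sections could become long only because they also became thin. We will show that under (\ref{Lambda}), no direction in a cross-section shrinks by more than a bounded factor. This is a version of Sharafutdinov's retraction \cite{sharafutdinov1977}; related maps were used for asymptotically nonnegative curvature by Kasue \cite{kasue1988}. It gives a lower bound on the $(n-1)$-width near each cross-section, which Theorem \ref{width-volume} converts into a lower bound on the volume of some ball.

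\subsection{The Busemann Function}
Fix a unit speed ray $\gamma$ starting at $o$, and let
$$
b(x)=\lim_{t\to\infty}\bigl(t-d(x,\gamma(t))\bigr)
$$
be its Busemann function. Recall that $b$ is $1$-Lipschitz, that $b\leq r$, and that $b(\gamma(t))=t$. Moreover, from every $x\in M$ there is a unit speed ray $\sigma$ with $b(\sigma(\tau))=b(x)+\tau$, called a \emph{coray}. We will use the following result.

\begin{thm}[Sormani 2000, \cite{sormani2000}]\label{sormani-thm}
Let $b$ be a Busemann function on a complete noncompact manifold with $\Ric\geq0$ and $\limsup_{R\to\infty}\Vol B(o,R)/R<\infty$. Then
$$
\lim_{t\to\infty}\frac{\diam b^{-1}(t)}{t}=0 .
$$
\end{thm}

\begin{lem}\label{busemann-lem}
The function $b$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every sublevel set of $b$ is compact, and $r(x)/b(x)\to1$ as $x\to\infty$.
\item If $t\geq0$ and $c$ is a unit speed geodesic in $\{b\geq t\}$, then $b(c(\tau))+\frac12\Lambda(t)\tau^2$ is a convex function of $\tau$.
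\item Let $c$ be a unit speed minimizing geodesic from $x$ to $o$, and let $\ell=b(x)/2>0$. Then $b\geq\ell$ on $c([0,\ell])$, and $\bigl(b(c(\ell))-b(x)\bigr)/\ell\to-1$ as $x\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{sormani-thm}, $b^{-1}(t)$ is compact for all large $t$. Fix such a $t$, and suppose there were points $x_i\to\infty$ with $b(x_i)\leq t$. Minimizing geodesics from $x_i$ to $\gamma(i)$ would meet $b^{-1}(t)$ for $i>t$, so a subsequence would converge to a line. This is excluded, so the sublevel sets are compact. Since $x$ and $\gamma(b(x))$ lie in the same level set when $b(x)\geq0$, we have
$$
b(x)\leq r(x)\leq b(x)+\diam b^{-1}(b(x)),
$$
and (a) follows.

For (b), let $b(x)\geq t$, let $\sigma$ be a coray from $x$, and let $L>0$. The function
$$
b_L(y)=b(x)+L-d(y,\sigma(L))
$$
is smooth near $x$, and satisfies $b_L\leq b$ with equality at $x$. Since $r(\sigma(\tau))\geq b(\sigma(\tau))\geq t+\tau$, the sectional curvatures at $\sigma(\tau)$ are at least $-\lambda(t+\tau)$. Apply the second variation formula to $(1-\tau/L)V(\tau)$, where $V$ is a parallel unit normal field along $\sigma$. This gives
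$$
\Hess b_L\geq-\left(\frac1L+\int_0^L\lambda(t+\tau)\,d\tau\right)g\geq-\left(\frac1L+\Lambda(t)\right)g
$$
at $x$. As $L$ is arbitrary, the function in (b) has nonnegative second derivative in the barrier sense, and is therefore convex.

For (c), the first claim holds because $b$ is $1$-Lipschitz. The second follows from (a) and the inequalities $b(x)-\ell\leq b(c(\ell))\leq r(c(\ell))=r(x)-\ell$.
\end{proof}

\subsection{Smooth Cross-Sections}
We replace $b$ by a smooth function using the approximation theorem of Greene and Wu \cite[Section 2]{greenewu1979}, in the following form. Let $\varphi$ and $\eta$ be continuous functions on a Riemannian manifold $(U,g)$. Suppose each $x\in U$ has a neighborhood and a constant $\mu>\eta(x)$ such that $\varphi(c(\tau))-\frac12\mu\tau^2$ is convex for every unit speed geodesic $c$ in that neighborhood. Then there is a smooth function $\psi$ on $U$ with $|\psi-\varphi|<1$ and $\Hess\psi\geq\eta g$.

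Since $\Lambda$ is positive and continuous, Lemma \ref{busemann-lem}(b) lets us apply this on each component of $U=\{b>0\}$, with $\varphi=b$ and $\eta=-2\Lambda(b)$. We obtain a smooth function $\psi$ on $U$ such that
\begin{equation}\label{psi}
|\psi-b|<1\qquad\text{and}\qquad\Hess\psi\geq-2\Lambda(b)\,g .
\end{equation}
Write $\Sigma_t=\psi^{-1}(t)$.

\begin{lem}\label{product-lem}
There are constants $t_0>2$ and $0<\kappa\leq1$ such that the following holds. The set $\Omega=\{\psi\geq t_0\}$ has bounded complement, $\Sigma=\Sigma_{t_0}$ is a closed connected hypersurface, and $\frac12\leq|\nabla\psi|\leq4$ on $\Omega$. Moreover, there is a diffeomorphism $\Phi:\Sigma\times[t_0,\infty)\to\Omega$ taking $\Sigma\times\{t\}$ to $\Sigma_t$ such that
$$
\Phi^*g\geq\kappa^2\,(g|_\Sigma+dt^2).
$$
\end{lem}

\begin{proof}
We first estimate $\nabla\psi$ at a point $x$ where $b(x)$ is large. With $c$ and $\ell$ as in Lemma \ref{busemann-lem}(c), Taylor's formula and (\ref{psi}) give
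$$
b(c(\ell))-b(x)+2\geq\psi(c(\ell))-\psi(x)\geq-\ell\,|\nabla\psi(x)|-\Lambda(\ell)\ell^2 .
$$
Divide by $\ell$ and let $x\to\infty$. By Lemma \ref{busemann-lem}(c) and (\ref{Lambda}), we get $\liminf|\nabla\psi|\geq1$. On the other hand, $\psi$ increases by at most $3$ along the geodesic of length $1$ leaving $x$ in the direction of $\nabla\psi$. Taylor's formula then gives $|\nabla\psi(x)|\leq3+\Lambda(b(x)-1)$. So the gradient bounds hold on $\Omega$ if $t_0$ is large.

By Lemma \ref{busemann-lem}(a), the complement of $\Omega$ is bounded and $\psi:\Omega\to[t_0,\infty)$ is proper. Hence the flow of $\nabla\psi/|\nabla\psi|^2$ defines a diffeomorphism $\Phi$ which takes $\Sigma\times\{t\}$ to $\Sigma_t$. Each component of $\Sigma$ gives an end of $M$. A complete manifold with two ends contains a line, so $\Sigma$ is connected.

The flow lines are orthogonal to the level sets, so $\Phi^*g=m_t+|\nabla\psi|^{-2}dt^2$ for a family of metrics $m_t$ on $\Sigma$. Since $b>t-1$ on $\Sigma_t$, these satisfy
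$$
\partial_tm_t=\frac{2}{|\nabla\psi|^2}\Hess\psi\big|_{T\Sigma_t}\geq-16\,\Lambda(t-1)\,m_t .
$$
Integrating, we get $m_t\geq\exp\left(-16\int_0^\infty\Lambda\right)m_{t_0}$. The integral is finite by (\ref{Lambda}), and $|\nabla\psi|^{-2}\geq\frac1{16}$, so a suitable $\kappa$ exists.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{ball-prop}
There is a constant $v>0$ such that for every $t\geq t_0+1$, some point $x$ with $t\leq\psi(x)\leq t+1$ satisfies $\Vol B(x,1)\geq v$.
\end{prop}

\begin{proof}
Fix an embedded $(n-1)$-cube $Q\subset\Sigma$. Choose $\delta\in(0,1]$ so that opposite faces of $Q$ are at distance at least $\delta$ in the intrinsic metric of $\Sigma$. Consider the $n$-cube
$$
Q_t=\Phi(Q\times[t,t+1]),
$$
with the distance restricted from $M$. By Lemma \ref{product-lem}, a path between opposite faces of $Q_t$ has length at least $\kappa\delta$ if it stays in $\Omega$. If it leaves $\Omega$, then it has length at least $\kappa$ by the time it first reaches $\Sigma$. Lemma \ref{cube-lem} therefore gives $\UW_{n-1}(Q_t)\geq\kappa\delta$.

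Let $\rho=\kappa\delta/2$. By Theorem \ref{width-volume}, there must be a point $x\in Q_t$ with
$$
\Vol(B(x,\rho)\cap Q_t)>\varepsilon_n\rho^n .
$$
Since $\rho\leq1$, we can take $v=\varepsilon_n\rho^n$.
\end{proof}

\section{Bounding the Cross-Sections}\label{level-sec}

Zhu \cite{zhu2025} showed that if $\Ric\geq0$, the volume growth is linear, and \emph{all} unit balls have volume bounded away from zero, then the level sets of Busemann functions have bounded diameter. As in that work, we pass to a limit at infinity which splits off a line. In our setting, the single ball from Proposition \ref{ball-prop} is enough.

We use two theorems of Cheeger and Colding about a pointed Gromov--Hausdorff limit $(X,x_\infty)$ of complete $n$-manifolds $(M_i,x_i)$ with $\Ric\geq0$.
\begin{itemize}
\item \emph{Splitting} \cite{cheegercolding1996}. If $X$ contains a line, then $X$ is isometric to a product $\mathbb{R}\times Y$ in which the line is $\mathbb{R}\times\{y_0\}$.
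\item \emph{Volume convergence} \cite{cheegercolding1997}. If $\Vol B(x_i,1)$ is bounded away from zero, then the volumes of balls converge to the $\mathcal H^n$-measures of the limit balls. In particular, $\mathcal H^n$ is positive on balls of $X$ and satisfies the Bishop--Gromov inequality.
\end{itemize}

\begin{prop}\label{level-prop}
Under the assumptions of Section \ref{ball-sec}, $\sup_{t\geq t_0}\diam\Sigma_t<\infty$, where the diameter is measured in $M$.
\end{prop}

\begin{proof}
Suppose instead that $\diam\Sigma_{t_i}\to\infty$. Then $t_i\to\infty$, since $\psi$ is proper on $\Omega$. Let $x_i$ be the point given by Proposition \ref{ball-prop} for $t=t_i$. After passing to a subsequence, $(M,x_i)$ converges to a proper length space $(X,x_\infty)$, and $b-b(x_i)$ converges to a $1$-Lipschitz function $b_\infty$ on $X$. By volume convergence and (LG),
\begin{equation}\label{limit-growth}
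\mathcal H^n(B(x_\infty,R))\leq CR\qquad\text{for all }R\geq1 .
\end{equation}

First we show that $X$ splits. Corays from $x_i$ subconverge to a ray from $x_\infty$ along which $b_\infty$ increases at unit speed. Let $c_i$ be a unit speed minimizing geodesic from $x_i$ to $o$, and let $\ell_i=b(x_i)/2$. For fixed $\tau>0$ and large $i$, parts (b) and (c) of Lemma \ref{busemann-lem} give
$$
\frac{b(c_i(\tau))-b(x_i)}{\tau}\leq\frac{b(c_i(\ell_i))-b(x_i)}{\ell_i}+\frac12\Lambda(\ell_i)\ell_i ,
$$
and the right side tends to $-1$. So the $c_i$ subconverge to a ray from $x_\infty$ along which $b_\infty$ decreases at unit speed. Since $b_\infty$ is $1$-Lipschitz, the two rays form a line. Hence $X=\mathbb{R}\times Y$, with $x_\infty=(0,y_0)$ and $b_\infty(\tau,y_0)=\tau$. For any $(\tau,y)\in X$ and $L\in\mathbb{R}$ we have
$$
|b_\infty(\tau,y)-L|\leq\sqrt{(\tau-L)^2+d(y,y_0)^2}.
$$
Letting $L\to\pm\infty$ shows that $b_\infty(\tau,y)=\tau$.

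Next we show that $Y$ is compact. For a Borel set $A\subset Y$, let $\mu(A)=\mathcal H^n([0,1)\times A)$. Translations of the first factor preserve $\mathcal H^n$, so $\mathcal H^n(J\times A)=|J|\,\mu(A)$ for every bounded interval $J$ and bounded $A$. The ball $B(x_\infty,2R)$ contains $(-R,R)\times B(y_0,R)$, so (\ref{limit-growth}) implies $\mu(Y)\leq C$. Suppose there were points $y_j\in Y$ with $R_j=d(y_j,y_0)\to\infty$, and let $z_j=(0,y_j)$. Since $\mu$ is finite,
$$
\mathcal H^n(B(z_j,R_j/2))\leq R_j\,\mu\bigl(Y\setminus B(y_0,R_j/2)\bigr)=o(R_j).
$$
However, for large $j$,
$$
\mathcal H^n(B(z_j,3R_j))\geq R_j\,\mu(B(y_0,1)),
$$
and $\mu(B(y_0,1))>0$. This contradicts the Bishop--Gromov inequality, which bounds the ratio of these two measures by $6^n$. Thus $D=\diam Y$ is finite.

Finally we return to $M$. By (\ref{psi}) and the choice of $x_i$, we have $|b-b(x_i)|\leq3$ on $\Sigma_{t_i}$. Every point of $X$ with $|b_\infty|\leq3$ is within distance $D+3$ of $x_\infty$. So for large $i$, no point of $\Sigma_{t_i}$ is at distance exactly $D+4$ from $x_i$. On the other hand, $|\nabla\psi|\geq\frac12$, so the flow line through $x_i$ meets $\Sigma_{t_i}$ within distance $2$ of $x_i$. As $\Sigma_{t_i}$ is connected, it is contained in $B(x_i,D+4)$. This contradicts $\diam\Sigma_{t_i}\to\infty$.
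\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(b)]
There is nothing to prove if $M$ is compact. Suppose $M$ contains a line. By the Cheeger--Gromoll splitting theorem \cite{cheegergromoll1971}, $M=\mathbb{R}\times M'$, where $M'$ is complete and has $\Ric\geq0$. Condition (LG) forces $M'$ to have finite volume. Complete noncompact manifolds with $\Ric\geq0$ have infinite volume \cite{yau1976}, so $M'$ is compact. The projection to $\mathbb{R}$ then gives $\UW_1(M)\leq\diam M'$.

In the remaining case, $M$ satisfies the assumptions of Section \ref{ball-sec}. Define a continuous map $F:M\to[t_0,\infty)$ by $F=\psi$ on $\Omega$ and $F=t_0$ elsewhere. The fiber over $t_0$ is bounded by Lemma \ref{product-lem}. The other fibers are the sets $\Sigma_t$, which have uniformly bounded diameter by Proposition \ref{level-prop}. Hence $\UW_1(M)<\infty$.
\end{proof}

\end{document}
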